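# Quantum thermalization: the exact anomalous relaxation rate of sparse and glassy networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bi-partite quantum system with sparse or broadly distributed couplings can relax more slowly than the Kubo formula predicts. We derive this anomaly from the Schrödinger equation for a class of random networks, without assuming rate equations. Almost every unperturbed eigenstate spreads according to a Fokker–Planck equation and saturates to the microcanonical profile. The diffusion coefficient is the expected harmonic mean of two escape rates, whose expected arithmetic mean is the Kubo value. For a sparse network with $n$ resonant couplings per level, the ratio of the two is of order $n^{-2}e^{-\pi/4n}$ at small $n$. For power-law couplings the coefficient has a closed form, and the ratio can vanish as a power of $\hbar$.

Particle exchange between weakly coupled chaotic subsystems is commonly described by a Fokker–Planck equation (FPE) with a Kubo diffusion coefficient [2]. Khripkov, Vardi and Cohen [1] found numerically that this coefficient is too large for a Bose–Hubbard trimer coupled to a monomer. They fitted the dynamics by treating the golden-rule rates as a resistor network, as in semi-linear response theory [3]. Their analysis takes the rate equations as its starting point, and leaves the dependence on sparsity to an analogy with classical hopping.

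Cavity equations [4] go beyond the golden rule. They have been applied to resonant energy flow [5], to trees of large connectivity, where exponentially small level widths appear [6], and to Lévy matrices [7–9]. Closest to this paper, Lunkin [10] expresses the relaxation of a small thermometer through the distribution of level widths, within a ladder approximation. Safonova, Lunkin and Feigel'man [11] analyse transport with heavy-tailed hopping. On the rigorous side, quantum diffusion is known for band and block matrices, where the widths self-average and second moments fix the coefficient [12–14]. A proposed proof for the Anderson model at fixed weak disorder gives no closed formula for it [15].

Here we prove the FPE, with position-dependent coefficients, in a regime where the widths do not self-average, and we determine the diffusion coefficient exactly. The dynamics does reduce to a resistor network, but its nodes are not the unperturbed states. The prescription of [1] misses the anomaly in this model. Error estimates and asymptotics are given in the appendices.

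## 1. Model system

Let $x=0,\dots,N$ be the population of one subsystem. Put $X=x/N$ and, as in [1], $\hbar=1/N$. The unperturbed states with a given $x$ form a *layer*.

Fix continuous positive functions $g,w$ on $[0,1]$. Layer $x$ has $\lceil 2W\rho\, g(X)\rceil\equiv2W\rho\, g_x$ levels, with independent energies $\epsilon_i$ uniform on $[-W,W]$. The total number of levels is $M$.

The Hamiltonian is $H=\mathrm{diag}(\epsilon_i)+V$, where the real symmetric matrix $V$ connects adjacent layers only. Its entries above the diagonal are independent of each other and of the energies, and are symmetrically distributed. For $i$ in layer $x$ and $j$ in layer $x'=x\pm1$,

$$\mathbb P(V_{ij}^2\in dq)=\frac{w_{xx'}}{\rho}\,\nu_N(dq)\quad(q>0),\qquad w_{xx'}=w\Big(\frac{x+x'}{2N}\Big). \tag{1}$$

The remaining probability is at $V_{ij}=0$. We make two assumptions.

* **Couplings.** The finite measures $\nu_N$ are supported in $(0,K^2]$, where $K=K_N\ge1$. They increase to a measure $\nu\neq0$ with $\nu((q,\infty))\le Cq^{-\beta}$ for all $q>0$ and some $\beta\in(\tfrac12,1)$.
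* **Wide band and dense spectrum.** $W\ge(NK)^{k_0}$ and $\rho\ge W^{k_0}$, where $k_0$ is a sufficiently large constant.

All sizes may therefore be polynomial in $1/\hbar$. The Kubo coefficient of the model is

$$D_{\rm cl}(X)=2\pi gw\int q\,\nu_N(dq). \tag{2}$$

## 2. Diffusive spreading

Let $P_t(x|m)$ be the probability of layer $x$ in the state $e^{-iHt}|m\rangle$, where $|m\rangle$ is an unperturbed eigenstate. Let $P_\infty(x|m)$ be its infinite-time average. With the Bessel functions $J_0,J_1$, define

$$\mathcal J_l(t)=\pi\int q\,J_l^2(\sqrt{qt})\,\nu(dq),\qquad l=0,1.$$

We write $\mathcal J_l^N$ when $\nu_N$ replaces $\nu$.

**Theorem 1.** *For each $X$ the equation*

$$\Psi(s)=2gw\,s\int_0^\infty\mathcal J_1(sr)\big(1-e^{-\Psi(r)}\big)\frac{dr}{r} \tag{3}$$

*has exactly one continuous solution on $(0,\infty)$ with $0<\Psi(s)=O(s^\beta)$. Put*

$$D(X)=\int_0^\infty\Psi'(s)^2e^{-\Psi(s)}ds, \tag{4}$$

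*and let $\mathcal L=g^{-1}\partial_X\,gD\,\partial_X$ with reflecting boundaries. For every continuous $f$ and every $\tau\geq0$, as $N\to\infty$,*

$$\frac1M\sum_m\mathbb E\Big|\sum_xf(x/N)P_{N^2\tau}(x|m)-(e^{\tau\mathcal L}f)(x_m/N)\Big|^2\to0, \tag{5}$$

$$\frac1M\sum_m\mathbb E\Big|\sum_xf(x/N)P_\infty(x|m)-\frac{\int fg}{\int g}\Big|^2\to0. \tag{6}$$

Thus a typical preparation in a typical realization obeys

$$\partial_\tau P=\partial_X\big[gD\,\partial_X(P/g)\big],$$

which is the FPE used in [1]. By (6) the system thermalizes, so slow relaxation is not due to a loss of ergodicity in $x$.

## 3. Dependence on sparsity and on $\hbar$

The anomaly is measured by $g_s=D/D_{\rm cl}$. The symbol $\asymp$ means equality up to constant factors.

**Theorem 2.**

*(a) Let $\gamma_\pm$ be independent, with $\mathbb Ee^{-s\gamma_\pm/2}=e^{-\Psi(s)/2}$. Then*

$$D=\mathbb E\,\frac{2\gamma_+\gamma_-}{\gamma_++\gamma_-}\ <\ \mathbb E\,\frac{\gamma_++\gamma_-}{2}=\lim_{N\to\infty} D_{\rm cl}. \tag{7}$$

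*(b) Sparse network. Let $\nu_N=\nu=\delta_{v^2}$ and $n=2gwv$. Then $g_s$ depends only on $n$, and*

$$g_s\asymp n^{-2}e^{-\pi/(4n)}\quad(n\to0),\qquad g_s=1-\frac{1+o(1)}{2\pi^2n^2}\quad(n\to\infty). \tag{8}$$

*(c) Glassy network. Let $\nu((q,\infty))=q^{-\beta}/\Gamma(1-\beta)$. Then*

$$D=\beta\,\Gamma(2-\tfrac1\beta)\,\Lambda,\qquad \Lambda=(2\kappa gw)^{\frac1{2\beta-1}},\qquad \kappa=\frac{\sqrt\pi\,\Gamma(\beta-\frac12)\Gamma(2-\frac1\beta)}{\Gamma(\beta)^2}. \tag{9}$$

*If $\nu_N$ is the restriction of $\nu$ to $[q_N,K^2]$, with $q_N\downarrow0$ and $K\uparrow\infty$, then*

$$g_s=(1+o(1))\,\frac\kappa\pi\,\Gamma(2-\beta)\,\Gamma(2-\tfrac1\beta)\Big(\frac\Lambda K\Big)^{2-2\beta}. \tag{10}$$

The $\gamma_\pm$ are the escape rates of a level into the two adjacent layers. In (b), $n$ is the mean number of directly coupled levels in an energy interval of length $v$.

In (c), a cutoff $K=\hbar^{-a}$ gives $g_s\propto\hbar^{a(2-2\beta)}$ for any $a>0$. Scaling the couplings by $\omega$ gives $D\propto\omega^{2\beta/(2\beta-1)}$, in place of $\omega^2$. Up to a constant, $\Lambda$ is the mini-band width of [8,9]. We have not compared (9) with the formulas of [11], and claim no priority for it at the level of the cavity approximation.

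Theorem 2 is proved in Appendix C. Sections 4–6 prove Theorem 1.

## 4. Quantum network of transitions

Fix $\lambda>0$, $\delta\in(0,1)$ and $|f|\le1$. Put

$$\eta=\lambda/(2N^2),\qquad z=E+i\eta,\qquad |E|\le(1-\delta)W.$$

All estimates are uniform in $E$, and $N$ is large. An error is *negligible* if it is $O((NK)^{-k})$, where $k$ can be made as large as needed by increasing $k_0$.

Let $F$ be the diagonal matrix equal to $f_x=f(x/N)$ on layer $x$. Define

$$G=(H-z)^{-1},\quad Q=\eta\,GFG^*,\quad y_i=\operatorname{Im}G_{ii},\quad u_i=Q_{ii}/y_i,\quad A_i=-\operatorname{Im}(1/G_{ii}).$$

The Ward identity $y_i=\eta\sum_j|G_{ij}|^2$ gives $|u_i|\le1$. The half-width $A_i\ge\eta$ and the ratio $u_i$ do not depend on $\epsilon_i$ (Appendix A).

For $i$ in layer $x$ and $k=0,1,2$, put

$$e_x(s)=\mathbb Ee^{-sA_i},\qquad p_x^{(k)}(s)=\mathbb E\big[A_iu_i^ke^{-sA_i}\big],$$

$$a_x^{(k)}(s)=\sum_{x'=x\pm1}g_{x'}w_{xx'}\int_0^\infty\mathcal J_0^N(sr)\,p_{x'}^{(k)}(r)\,dr .$$

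The superscript $0$ is omitted, and layers outside $[0,N]$ are absent. Note that $p_x=-e_x'$ is a probability density. By Cauchy–Schwarz, $\Delta_x=a_xa_x^{(2)}-(a_x^{(1)})^2\ge0$.

**Lemma 1** (Appendix A). *Up to errors that are negligible both uniformly in $s$ and in $L^1(ds)$,*

$$p_x=(\eta+a_x)e_x,\qquad p_x^{(1)}=(\eta f_x+a_x^{(1)})e_x, \tag{11}$$

$$p_x^{(2)}(s)\le(\eta f_x^2+a_x^{(2)}(s))\,e_x(s)-\int_s^\infty\Delta_x(t)e_x(t)\,dt. \tag{12}$$

**Lemma 2** (Appendix B). *Let $\Psi_x(s)=\eta s+\int_0^sa_x$. Then $e_x-e^{-\Psi_x}$ is negligible, and uniformly in $x$*

$$c\min(s,\sqrt s)\le\Psi_x\le\eta s+Cs^\beta,\qquad \tfrac12\Psi_x\le s\Psi_x'\le\Psi_x. \tag{13}$$

*Equation (3) has a unique solution in the class of Theorem 1. If $x/N\to X\in(0,1)$, then $\Psi_x\to\Psi$ and each of the two terms of $a_x$ tends to $\Psi'/2$, locally uniformly in $s>0$.*

Consequently the laws of the $A_i$ are tight in $(0,\infty)$. On compact subsets of $(0,\infty)$, the functions $\Psi_x,a_x,e_x,p_x$ are bounded below by positive constants.

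Introduce nodes $(x,s)$, with potentials and conductances

$$U_x(s)=\frac{p_x^{(1)}(s)}{p_x(s)},\qquad \sigma_{xx'}(s,r)=g_xg_{x'}w_{xx'}\,p_x(s)\,\mathcal J_0^N(sr)\,p_{x'}(r).$$

Eliminating $e_x$ from (11) gives, up to an error negligible in $L^1(ds)$,

$$\sum_{x'}\int\sigma_{xx'}(s,r)\big(U_x(s)-U_{x'}(r)\big)dr=\eta g_xp_x(s)\big(f_x-U_x(s)\big). \tag{14}$$

This is Kirchhoff's law with symmetric positive conductances. Hence, up to a negligible error, $U$ minimizes

$$\mathcal F_N(\chi)=N\sum_x\iint\sigma_{x,x+1}(s,r)\big(\chi_{x+1}(r)-\chi_x(s)\big)^2+N\eta\sum_xg_x\int p_x(\chi_x-f_x)^2$$

among functions with any fixed bound.

By (13), $a_x\le Cs^{\beta-1}$. Lemma 2 and dominated convergence therefore show that the total conductance between adjacent layers is bounded, and that for $x/N\to X\in(0,1)$

$$\iint\sigma_{x,x+1}\to\frac g2\int\Psi'^2e^{-\Psi}=\frac{gD}2. \tag{15}$$

## 5. The FPE description

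**Local equilibrium.** Multiply (12) by $g_x(\eta+a_x)$, use (11), integrate over $s$ and sum over $x$. By symmetry of the kernel,

$$\sum_x g_x\int\big(a_xp_x^{(2)}-a_x^{(2)}p_x\big)=0.$$

What remains is

$$\sum_xg_x\int\Psi_x\Delta_xe_x\,dt\le C/N.$$

Moreover,

$$\Delta_x(t)=a_x(t)\min_{\zeta\in\mathbb R}\sum_{x'}g_{x'}w_{xx'}\int\mathcal J_0^N(tr)\,\mathbb E_{x'}\big[A(u-\zeta)^2e^{-rA}\big]dr,$$

where $\mathbb E_{x'}$ refers to a level in layer $x'$.

Choose $I_0=[s_0,2s_0]$ with $s_0$ so small that $\mathcal J_0^N(tr)\ge c$ on $I_0^2$. Restricting $t$ and $r$ to $I_0$, we find for each layer a number $\zeta_x\in[-1,1]$ with

$$\mathbb E_x\big[A(u-\zeta_x)^2e^{-2s_0A}\big]\le C/N.$$

Tightness of $A$ then gives

$$\int p_x|U_x-\zeta_x|\,ds\le\mathbb E_x|u-\zeta_x|\to0\quad\text{uniformly in }x. \tag{16}$$

**Continuum limit.** Comparison with $\chi=0$ gives $\mathcal F_N(U)\le C$. Since $\sigma_{x,x+1}\ge c$ on $I_0^2$, the averages $\bar U_x$ of $U_x$ over $I_0$ satisfy

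$$N\sum_x(\bar U_{x+1}-\bar U_x)^2\le C.$$

Along a subsequence they converge uniformly to some $\varphi\in H^1(0,1)$. By (16), so do the $\zeta_x$. We claim that

$$\liminf\mathcal F_N(U)\ge\mathcal F(\varphi)\equiv\tfrac12\int_0^1g\big[D\varphi'^2+\lambda(\varphi-f)^2\big]dX. \tag{17}$$

The second term converges by (16). For the first, fix $X_0\in(0,1)$, a compact interval $I\subset(0,\infty)$, an integer $N_0$ and $\varepsilon>0$. Let $p=\Psi'e^{-\Psi}$, and put

$$\sigma^0(s,r)=g^2w\,p(s)\,\mathcal J_0^{N_0}(sr)\,p(r)\quad\text{on }I^2,$$

with all quantities taken at $X_0$. By Lemma 2, $\sigma_{x,x+1}\ge(1-\varepsilon)\sigma^0$ for $x/N$ near $X_0$ and $N$ large.

The two marginals of $\sigma^0$ coincide. Let $\hat U_x$ be the average of $U_x$ against this marginal. Cauchy–Schwarz gives

$$\iint\sigma_{x,x+1}\big(U_{x+1}(r)-U_x(s)\big)^2\ge(1-\varepsilon)\,(\hat U_{x+1}-\hat U_x)^2\iint\sigma^0 .$$

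By (16), $\hat U_x\to\varphi$ uniformly. By (B3) below, $\iint\sigma^0\to gD/2$ as $I$ and $N_0$ grow. Partition a compact subinterval of $(0,1)$ into such neighbourhoods, and use weak lower semicontinuity of $\int\varphi'^2$ on each piece. This proves (17).

For $\chi\in C^1[0,1]$, independent of $s$, (15) gives $\mathcal F_N(\chi)\to\mathcal F(\chi)$. Hence $\varphi$ is the unique minimizer of $\mathcal F$, namely

$$\varphi_\lambda=\lambda(\lambda-\mathcal L)^{-1}f.$$

The argument applies along any sequence of admissible energies. Therefore

$$\sup_E\max_i\mathbb E|u_i-\varphi_\lambda(x_i/N)|\to0. \tag{18}$$

**Time dependence.** Put $\phi_m(\tau)=\sum_xf_xP_{N^2\tau}(x|m)$. Plancherel's identity gives

$$\lambda\int_0^\infty e^{-\lambda\tau}\phi_m(\tau)\,d\tau=\frac1\pi\int y_mu_m\,dE,\qquad\frac1\pi\int y_m\,dE=1.$$

Averaging over $\epsilon_m$ shows that

$$\mathbb E\big[y_m|u_m-\varphi_\lambda|\big]\le\frac{\pi}{2W}\,\mathbb E|u_m-\varphi_\lambda|.$$

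By (A2) below, the energies $|E|>(1-\delta)W$ carry mean weight $\delta+o(1)$. Since $\delta$ is arbitrary, (18) shows that the Laplace transform of

$$d_m(\tau)=\phi_m(\tau)-(e^{\tau\mathcal L}f)(x_m/N)$$

tends to zero, for every $\lambda>0$, in the norm $\|d\|^2=M^{-1}\sum_m\mathbb E|d_m|^2$. The $d_m$ are bounded, and exponentials span a dense subspace of $L^1(0,\infty)$. So the average of $d$ over any fixed time interval also tends to zero.

It remains to prove equicontinuity. In the eigenbasis of $H$ define

$$\mu_N=M^{-1}\,\mathbb E\sum_{\alpha,\alpha'}|F_{\alpha\alpha'}|^2\,\delta_{N^2(E_\alpha-E_{\alpha'})}.$$

Let $\langle\cdot,\cdot\rangle$ be the scalar product with weight $g/\int g$. We have $\mu_N(\mathbb R)\to\langle f,f\rangle$, and the convergence just proved gives

$$\int\frac{\lambda^2}{\lambda^2+\omega^2}\,d\mu_N(\omega)\to\langle f,\varphi_\lambda\rangle. \tag{19}$$

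The diagonal of a matrix is bounded by its Hilbert–Schmidt norm. Thus, for $|\tau-\tau'|\le1/\lambda$,

$$\|\phi(\tau)-\phi(\tau')\|^2\le2\int\big(1-\cos\omega(\tau-\tau')\big)d\mu_N\le C\int\frac{\omega^2}{\lambda^2+\omega^2}\,d\mu_N .$$

The last integral tends to $\langle f,f-\varphi_\lambda\rangle$, which vanishes as $\lambda\to\infty$. Since $e^{\tau\mathcal L}f$ is jointly continuous in $(\tau,X)$, (5) follows.

## 6. Saturation profile

Subtract a constant so that $\int fg=0$. The infinite-time average of $e^{iHt}Fe^{-iHt}$ keeps only the matrix elements with $E_\alpha=E_{\alpha'}$. The left side of (6) is therefore at most $\mu_N(\{0\})$.

By (19), $\limsup\mu_N(\{0\})\le\langle f,\varphi_\lambda\rangle$ for every $\lambda$. This bound vanishes as $\lambda\to0$, because the kernel of $\mathcal L$ consists of the constants. Theorem 1 is proved. ∎

The same bound controls $M^{-1}\mathbb E\sum_\alpha|F_{\alpha\alpha}|^2$. Hence most exact eigenstates also have the microcanonical expectation value of $F$.

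## 7. Resistor-network calculation

The prescription of [1] keeps the levels in an energy shell of width $b$ and joins them by conductances $2\pi V_{ij}^2/b$. Up to a numerical convention, $b^2$ is the energy variance $\sum_jV_{mj}^2$ of the preparation. Taking its mean, we have $c\sqrt W\le b\le W$.

Assume that $\rho$ is polynomial in $N$, and condition on the energies. The sum of $V_{ij}^2$ from one level into an adjacent layer has independent terms in $[0,K^2]$ and mean at least $cb$. By Chernoff's bound, with probability tending to one, all these sums equal their means within a factor $1\pm N^{-2}$.

Shorting each layer bounds the resistance of a segment from below by the series resistance of its layer-to-layer conductances. For an upper bound, inject a uniform unit current, and let each node pass its inflow forward in proportion to its conductances. The inflows stay uniform within a factor $(1+O(N^{-2}))^N=1+o(1)$. Thomson's principle then gives the same series resistance, up to a factor $1+o(1)$.

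Each layer-to-layer conductance equals $(1+o(1))\rho gb\,D_{\rm cl}$, and the layer contains $(1+o(1))\rho gb$ levels. The prescription therefore returns $D_{\rm cl}$, which is too large by the factor $1/g_s$. Its window is much wider than the true level widths and averages out their fluctuations. The network (14) retains them.

## 8. Discussion

The picture proposed in [1], an FPE with a coefficient below the Kubo value, holds as a theorem for these networks. Equation (7) identifies the mechanism. Transport through a level needs both an entrance and an exit, so an imbalance between its two escape rates reduces the current. The suppression is $e^{-\pi/4n}$, up to a power of $n$, in a sparse network, and a power of the cutoff in a glassy one.

The result has definite limits. It concerns independent random couplings, and we do not prove that the Bose–Hubbard trimer belongs to this class. For a given physical system, the dependence of $n$ or $K$ on $\hbar$ is an input. The limits in (8) are taken after $N\to\infty$. Positivity of $D$ at every $n$ relies on the wide band, and localization is expected at small $n$ when the bandwidth is fixed [4].

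## Appendix A. The cavity equations

A tilde denotes quantities for $H$ with level $i$ removed, and $\mathbf v$ is the vector of couplings of that level. Schur's formulas read

$$G_{ii}=(\epsilon_i-z-\Sigma_i)^{-1},\qquad \Sigma_i=\mathbf v^T\tilde G\mathbf v,\qquad G_{ji}=-G_{ii}(\tilde G\mathbf v)_j.$$

With $\xi=\epsilon_i-E-\operatorname{Re}\Sigma_i$, they give

$$y_i=\frac{A_i}{\xi^2+A_i^2},\qquad A_i=\eta+\mathbf v^T(\operatorname{Im}\tilde G)\mathbf v,\qquad A_iu_i=\eta f_x+\mathbf v^T\tilde Q\mathbf v. \tag{A1}$$

Write $\psi_N(t)=\int(1-e^{-tq})\nu_N(dq)$. The tail assumption gives $\psi_N(t)\le Ct^\beta$ and $\psi_N'(0)\le CK^2$. In particular $|a_x^{(k)}|\le CK^2$.

**Off-diagonal terms.** The matrices $\tilde G$ and $\tilde Q$ have norm at most $1/\eta$. Also, $\mathbf v$ has at most $C\rho W$ independent centred entries, each of variance at most $CK^2/\rho$. The off-diagonal part of each quadratic form therefore has second moment at most $CK^4W/(\rho\eta^2)$.

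Up to errors negligible in $L^2$, we can thus replace $A_i$ and $A_iu_i$ by

$$\hat A=\eta+\sum_j\alpha_j,\qquad\hat B=\eta f_x+\sum_j\alpha_j\tilde u_j,\qquad\alpha_j=V_{ij}^2\tilde y_j .$$

This replacement is allowed inside $A(B/A)^ke^{-sA}$, which is Lipschitz on the cone $|B|\le A$, uniformly in $s$. It is also allowed inside $e^{-sA}$ for $s\le S\equiv(NK)^3$. For $s>S$, all terms of Lemma 1 are negligible, including in $L^1$, because $A\ge\eta$.

**Concentration.** Let $\mathbb E_{\mathbf v}$ average over $\mathbf v$ only. Then

$$T^{(k)}(s)\equiv\sum_j\tilde u_j^k\,\mathbb E_{\mathbf v}[\alpha_je^{-s\alpha_j}]=\sum_{x'}\frac{w_{xx'}}\rho\sum_{j\in x'}\tilde y_j\,\psi_N'(s\tilde y_j)\,\tilde u_j^k .$$

The function $y\psi_N'(sy)(B/y)^k$ is Lipschitz on the cone $|B|\le y$, with constant $CK^2$.

We use the standard rank argument; see, for example, [16]. Resampling or decoupling one level changes $G$ and $Q$ by matrices of rank at most four and norm at most $2/\eta$. The sum above then changes by at most $CK^2/(\rho\eta)$. By the Efron–Stein inequality its variance is at most $CNWK^4/(\rho\eta^2)$. Hence $T^{(k)}$ may be replaced by its expectation, computed without tildes.

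**Energy average.** Averaging over $\epsilon_j$ gives $\mathbb E|\tilde G_{jj}|\le C\log(W/\eta)/W$. Thus $\mathbb E|\Sigma_i|\le CK^2\log(W/\eta)$. It follows that

$$\mathbb E\int_{|\epsilon_i|>W}y_i\,d\epsilon_i\le\frac{C\,\mathbb E(\eta+|\Sigma_i|)}{\delta W} \tag{A2}$$

is negligible. The energy integral may therefore be extended to the whole line.

Substitute $\xi=A\tan\vartheta$ and use Weber's second exponential integral [17, §13.31]. With $y=A/(\xi^2+A^2)$ and the modified Bessel function $\mathrm I_0$,

$$\int_{\mathbb R}y\,e^{-sqy}d\xi=\pi e^{-sq/2A}\,\mathrm I_0\Big(\frac{sq}{2A}\Big)=\pi\int_0^\infty J_0^2(\sqrt{qsr})\,Ae^{-rA}dr. \tag{A3}$$

Consequently $T^{(k)}(s)-a_x^{(k)}(s)$ is negligible in $L^2$, uniformly in $s$.

**Proof of Lemma 1.** Independence gives

$$\mathbb E_{\mathbf v}[\alpha_je^{-s\hat A}]=\mathbb E_{\mathbf v}[\alpha_je^{-s\alpha_j}]\;\mathbb E_{\mathbf v}e^{-s(\hat A-\alpha_j)}.$$

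For $s\le S$, the last factor differs from $\mathbb E_{\mathbf v}e^{-s\hat A}$ by at most $CSK^2/(\rho\eta)$. Summing over $j$ proves (11).

For (12), Lagrange's identity gives

$$\frac{\hat B^2}{\hat A}\le\eta f_x^2+\sum_j\alpha_j\tilde u_j^2-\frac1{2\hat A}\sum_{j\ne l}\alpha_j\alpha_l(\tilde u_j-\tilde u_l)^2 .$$

Multiply by $e^{-s\hat A}$ and use $e^{-s\hat A}/\hat A=\int_s^\infty e^{-t\hat A}dt$. For $j\neq l$,

$$\mathbb E_{\mathbf v}[\alpha_j\alpha_le^{-t\hat A}]\ge\mathbb E_{\mathbf v}[\alpha_je^{-t\alpha_j}]\,\mathbb E_{\mathbf v}[\alpha_le^{-t\alpha_l}]\,\mathbb E_{\mathbf v}e^{-t\hat A}.$$

Half the resulting double sum is $[T^{(0)}T^{(2)}-(T^{(1)})^2]\,\mathbb E_{\mathbf v}e^{-t\hat A}$. Replacing $T^{(k)}$ by $a_x^{(k)}$ gives (12). ∎

## Appendix B. The distribution of level widths

The first equation in (11) says that $-e_x'=\Psi_x'e_x$, up to a negligible error. An integrating factor shows that $|e_x-e^{-\Psi_x}|$ is at most $\min(s,1)$ times a negligible quantity.

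We integrate (A3) over $s$, using

$$\int_0^sJ_0^2(\sqrt{qs'r})\,ds'=s\,(J_0^2+J_1^2)(\sqrt{qsr})=s\int_r^\infty J_1^2(\sqrt{qsr'})\frac{dr'}{r'} .$$

This gives two exact representations:

$$\Psi_x(s)-\eta s=\sum_{x'}g_{x'}w_{xx'}\,\mathbb E_{x'}\!\int\psi_N\Big(\frac{sA}{\xi^2+A^2}\Big)d\xi \tag{B1}$$

$$=\sum_{x'}g_{x'}w_{xx'}\,s\int\mathcal J_1^N(sr)\big(1-e_{x'}(r)\big)\frac{dr}r. \tag{B2}$$

By (B1), $\Psi_x$ is a Bernstein function, and in particular is concave. Rescaling $\xi$ by $\sqrt s$ shows that $\Psi_x/\sqrt s$ increases. These two facts give the derivative bounds in (13).

**Upper bound.** Put $Y=\max_x\mathbb E_xA^{1-\beta}<\infty$. Since $\beta>\frac12$, (B1) gives $\Psi_x\le\eta s+CYs^\beta$. Insert this into

$$\mathbb E_xA^{1-\beta}=\frac{1-\beta}{\Gamma(\beta)}\int s^{\beta-2}(1-e_x)\,ds.$$

We obtain $Y\le C+CY^{(1-\beta)/\beta}$. The exponent is less than one, so $Y\le C$.

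**Lower bound.** Define

$$\mathsf k(\ell)=\pi e^{\ell/2}J_1^2(e^{\ell/2}).$$

As $z\to\infty$, $\pi zJ_1^2(z)=1-\sin2z+O(1/z)$. Hence $\mathsf k$ is bounded, and $\mathsf k(\ell)-\mathbf 1_{\ell>0}$ has a bounded primitive.

Put $h(s)=\min_x\Psi_x(s)/s\geq\eta$, and suppose that $\min_x\Psi_x(R)\le1$. Then $1-e_{x'}(r)\ge rh(r)/2$ for $r\le R$. Fix $N_0$ with $\nu_{N_0}\neq0$. By (B2),

$$h(s)\ge c\int_{1/R}^R\mathcal J_1^{N_0}(sr)\,h(r)\,dr.$$

Divide by $sh(s)$, integrate over $[1/R,R]$, and symmetrize in $s$ and $r$. The arithmetic–geometric mean inequality gives

$$2\ln R\ge c\iint_{[1/R,R]^2}\mathcal J_1^{N_0}(sr)\frac{ds\,dr}{\sqrt{sr}}\ge c'(\ln R)^2$$

for large $R$. The last step uses $\sqrt t\,\mathcal J_1^{N_0}(t)=\int\sqrt q\;\mathsf k(\ln qt)\,\nu_{N_0}(dq)$.

This is impossible for a sufficiently large fixed $R$, so $\Psi_x(R)>1$ for every $x$. Concavity and the monotonicity of $\Psi_x/\sqrt s$ complete (13).

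**Comparison.** We adapt the pairing argument of Brezis and Oswald [18]. Denote the right side of (3) by $\mathcal T\Psi$. Suppose that continuous functions satisfy

$$0<\Psi_{\rm I}\le\Psi_{\rm II}\le Cs^\beta,\qquad\Psi_{\rm I}\ge\mathcal T\Psi_{\rm I},\qquad\Psi_{\rm II}\le\mathcal T\Psi_{\rm II}.$$

Put $Z=1-e^{-\Psi}$ for each of them. Symmetry of the kernel gives

$$\int\frac{Z_{\rm I}\Psi_{\rm II}}{s^2}\le\int\frac{Z_{\rm I}\,\mathcal T\Psi_{\rm II}}{s^2}=\int\frac{Z_{\rm II}\,\mathcal T\Psi_{\rm I}}{s^2}\le\int\frac{Z_{\rm II}\Psi_{\rm I}}{s^2}<\infty .$$

Since $\Psi/(1-e^{-\Psi})$ is strictly increasing in $\Psi$, this forces $\Psi_{\rm I}=\Psi_{\rm II}$. The map $\mathcal T$ is monotone, so the comparison applies to the minimum and maximum of two solutions. This proves uniqueness.

**Convergence.** Take $\Psi_{\rm I}$ and $\Psi_{\rm II}$ to be the lower and upper limits of $\Psi_x$ as $N\to\infty$ and $x/N\to X\in(0,1)$. They are positive and continuous by (13).

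The bound $J_l^2(z)\le C\min(1,1/z)$ gives $\mathcal J_l(t)\le Ct^{\beta-1}$. Also $1-e_x(r)\le C\min(1,r^\beta)$. Fatou's lemma therefore applies to (B2) in both directions, and the comparison shows that $\Psi_x$ converges to a solution of (3).

Each of the two terms in (B2) tends to $\Psi/2$. These terms are Bernstein functions, so their limit is one too, and their derivatives converge locally uniformly. This proves Lemma 2. ∎

Any value of $gw$ occurs in the interior of some model, which gives existence also at the endpoints. The Bessel identities above show, with $p=\Psi'e^{-\Psi}$, that

$$\Psi'(s)=2gw\int\mathcal J_0(sr)p(r)\,dr,\qquad D=2gw\iint p(s)\,\mathcal J_0(sr)\,p(r)\,ds\,dr. \tag{B3}$$

## Appendix C. Evaluation of the diffusion coefficient

**Part (a).** The variables $\gamma_\pm$ exist because $\Psi$ is a Bernstein function. Put $A_\pm=\gamma_\pm/2$. Then

$$4\,\mathbb E\frac{A_+A_-}{A_++A_-}=4\int\big(\mathbb E[A_+e^{-sA_+}]\big)^2ds=\int\Psi'^2e^{-\Psi}ds=D.$$

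Also $\mathbb E\gamma_\pm=\Psi'(0+)=2\pi gw\int q\,\nu(dq)$, which may be infinite. The inequality is strict by (B3), because $J_0^2(z)<1$ for $z>0$.

**Part (b), small $n$.** Rescaling $s$ reduces the problem to $v=1$, where $D_{\rm cl}=\pi n$. Define $L$ by $\Psi(e^L)=1$. Since $\Psi(s)\le\pi ns$, we have $L\to\infty$ as $n\to0$.

The function $\Phi(\ell)=e^{-\ell/2}\Psi(e^\ell)$ increases, and $\Phi(L)=e^{-L/2}$. Equation (3) becomes

$$\Phi(\ell)=n\int\mathsf k(\ell+\ell')\,e^{-\ell'/2}\big(1-e^{-\Psi(e^{\ell'})}\big)\,d\ell'.$$

The factor multiplying $\mathsf k$ differs from $\Phi(\ell')\mathbf 1_{\ell'<L}$ by at most $\Phi(L)e^{-|\ell'-L|/2}$. By the second mean value theorem, replacing $\mathsf k$ by the step function then changes the integral by $O(\Phi(L))$. Thus

$$\Phi(\ell)=n\int_{-\ell}^L\Phi+O(n\Phi(L)),\qquad|\ell|\le L. \tag{C1}$$

At $\ell=L$ this gives $\int_{-L}^L\Phi\asymp\Phi(L)/n$.

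The function $\chi(\ell)=\sin[\pi(\ell+L)/4L]$ satisfies $\int_{-\ell}^L\chi=(4L/\pi)\chi(\ell)$. Pair (C1) with $\chi$ on $[-L,L]$, using symmetry of the kernel $\mathbf 1_{\ell+\ell'>0}$. The result is

$$(1-4nL/\pi)\int\Phi\chi=O(nL\Phi(L)).$$

Monotonicity of $\Phi$ gives $\int\Phi\chi\ge c\int_{-L}^L\Phi\ge c'\Phi(L)/n$. Hence $|1-4nL/\pi|\le Cn^2L$, and

$$L=\frac\pi{4n}+O(1).$$

Now split the integral (4) at $s=e^{\pm L}$. Since $s\Psi'\asymp\Psi$, the middle part is comparable to $\int_{-L}^L\Phi^2$. This is at most $2Le^{-L}$ and, by Cauchy–Schwarz, at least $ce^{-L}/n$. The part $s<e^{-L}$ is at most $(\pi n)^2e^{-L}$. The part $s>e^L$ is at most $\Psi'(e^L)\le e^{-L}$. Therefore $D\asymp n^{-1}e^{-\pi/4n}$.

**Part (b), large $n$.** Write $\Psi^{[n]}$ for the solution at parameter $n\geq1$. Apply the comparison of Appendix B to $\min(\Psi^{[n]},\Psi^{[1]})$ and $\Psi^{[1]}$. It gives $\Psi^{[n]}\ge\Psi^{[1]}$, and (3) then gives

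$$\Psi^{[n]}\ge n\Psi^{[1]}\ge cn\min(s,\sqrt s).$$

Consequently $\bar s\equiv\int sp=\int e^{-\Psi}=O(1/n)$ and $\int s^2p=O(1/n^2)$.

By (B3) and $J_0^2(z)\ge1-z^2/2$,

$$\pi n(1-s\bar s/2)\le\Psi'(s)\le\pi n.$$

Thus $\Psi(t/n)\to\pi t$, and dominated convergence gives $n\bar s\to1/\pi$. Finally, $J_0^2(z)=1-z^2/2+O(z^4)$ in (B3) yields $g_s=1-\bar s^2/2+O(n^{-4})$. This proves (8).

**Part (c).** Here $\int(1-e^{-tq})\nu(dq)=t^\beta$. The representation (B1) of equation (3) gives $\Psi=(\Lambda s)^\beta$, with

$$\Lambda^\beta=2gw\,\frac{\sqrt\pi\,\Gamma(\beta-\frac12)}{\Gamma(\beta)}\,\mathbb EA^{1-\beta},\qquad\mathbb EA^{1-\beta}=\Lambda^{1-\beta}\,\frac{\Gamma(2-\frac1\beta)}{\Gamma(\beta)}.$$

Here $A$ has Laplace transform $e^{-\Psi}$. Solving for $\Lambda$ and evaluating (4) gives (9). Equation (10) follows from

$$\int q\,\nu_N(dq)=(1+o(1))\,\frac{\beta K^{2-2\beta}}{\Gamma(2-\beta)}.\qquad∎$$
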